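\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\ext}{^{\mathrm{ext}}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Trefftz analysis of the ADER discontinuous Galerkin method: failure of the CFL condition and the sharp time-step restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time-step restriction of the ADER discontinuous Galerkin method for linear symmetric hyperbolic systems.
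For every polynomial degree $p\ge1$ and on all shape-regular polytopal meshes, the method is $L^2$-stable and converges with order $p+1/2$ if $\tau\le Ch^{1+p/(2p+2)}$.
This exponent is optimal.
The customary condition $\tau\le Ch$ is insufficient, however small $C$ is, even for constant advection with the upwind flux on uniform meshes.
On squares and on triangles it fails for every $p\ge2$, and in one dimension it fails for $p=4,5,8,9,\dots$
The proofs rest on the fact that the ADER predictor is a space--time Trefftz polynomial.
\end{abstract}

\section{Introduction}

Explicit discontinuous Galerkin (DG) methods usually reach high order in time through Runge--Kutta stages, each of which exchanges data between neighbouring elements.
The ADER-DG method \cite{DM06} needs one exchange per step, whatever the order.
The solution is first advanced in each element without regard to the neighbours (the predictor), and is then updated with the time integral of the numerical fluxes of these predictions (the corrector).
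The method is widely used, notably for seismic waves on unstructured meshes \cite{KD06}, with a time step $\tau$ proportional to the mesh size $h$.
For linear equations with constant coefficients and suitable fluxes, it coincides with the Lax--Wendroff DG method \cite{QDS05} and with the compact Runge--Kutta DG method; see \cite{CSX24}.

Whether a CFL condition $\tau\le Ch$ makes the method stable has remained open.
The Courant numbers in use come from numerical evaluation of amplification matrices on uniform meshes \cite{DBTM08,GR19}.
The closest earlier work is that of Bonafini, Torlo and Gaburro \cite{BTG26}.
Their computations confirm the customary values for $p\le3$, show instability at those values for $4\le p\le9$, and suggest much smaller limits for these degrees.
Popov \cite{Pop26} derives limiting Courant numbers under assumptions, supported by computations, on where the spectrum leaves the unit disc.
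Chen, Sun and Xing \cite{CSX24} point out that a fully discrete error analysis by energy arguments is missing.
Such analyses exist for Runge--Kutta DG schemes and some variants \cite{BEF10,XZSW19,Sun24}, and for second- and third-order Lax--Wendroff schemes whose higher derivatives involve the neighbouring elements \cite{SS17}.
We know of none for ADER-DG of arbitrary order.

In this paper we answer the question in the negative and find the correct restriction.
For every $p\ge1$ the method is stable and converges with order $p+1/2$ on general meshes if
\begin{equation}\label{eq:CFL}
\tau\le C h^{1+\frac p{2p+2}},
\end{equation}
and the exponent cannot be lowered (Theorem~\ref{th:main} and Corollary~\ref{cor:sharp}).
For every $p\ge2$, the upwind scheme for two-dimensional advection on uniform squares or triangles is exponentially unstable, for generic velocities and at all but at most $p-1$ Courant numbers (Theorem~\ref{th:2D}).
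This includes the degrees $2$ and $3$.
In one dimension we classify all degrees $p\ge2$ (Theorem~\ref{th:1D}); in particular, no positive stability limit exists for $p=4,5,8,9$.

Our starting point is the space--time Trefftz DG method of Moiola and Perugia \cite{MP18}.
Its discrete functions are piecewise polynomial solutions of the equation, which can be generated by evolving polynomial initial data, and its energy balance involves only jumps on the mesh skeleton.
The ADER predictor is a function of exactly this kind.
The ADER test functions are not, and this leaves one term of indefinite sign in the balance.
To control it we use the Trefftz property a second time.
Up to its jumps, the numerical solution is a polynomial of degree $p$ in time over \emph{many} steps, so it cannot oscillate quickly without dissipating energy.

We describe the problem in \S\ref{s:IBVP}, the mesh in \S\ref{s:Mesh} and the method in \S\ref{s:Method}.
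Stability and convergence under \eqref{eq:CFL} are proved in \S\ref{s:Analysis}, and the lower bounds in \S\ref{s:Instability}.
For even $p$, optimality is shown with the upwind flux.
For odd $p$ it is shown with a different admissible flux, and the best exponent for the upwind flux alone is only bracketed; see Remark~\ref{rem:open}.

\section{The initial boundary value problem}\label{s:IBVP}

Let $\Omega$ be the torus $\mathbb R^d/\mathbb Z^d$ or a bounded Lipschitz polytope in $\mathbb R^d$.
We consider the system
\begin{equation}\label{eq:IBVP}
M\partial_tu+\sum_{j=1}^dA_j\partial_ju=0\quad\text{in }\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
for $u$ with values in $\mathbb R^m$.
The matrices $A_j$ are constant and symmetric, and $M$ is piecewise constant, symmetric and uniformly positive definite.

For a unit vector $\bn$ we set $A_\bn:=\sum_jn_jA_j$.
A \emph{dissipation matrix} is a symmetric matrix $S$ such that
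\[
S^\pm:=\tfrac12(S\pm A_\bn)\ge0 .
\]
The choice $S=|A_\bn|$ gives the upwind flux when $M=I$, and large multiples of the identity give the Rusanov flux.
On $\partial\Omega$, with $\bn$ pointing outwards, we fix a dissipation matrix and a matrix $R$ with $R^\top S^-R\le S^+$, and we impose $S^-(Ru-u)=0$.

\begin{remark}
For the acoustic system of \cite{MP18} we have $u=(v,\sigma)$, $M=\operatorname{diag}(c^{-2},I)$ and $A_\bn u=(\sigma\cdot\bn,v\bn)$.
With $S=|A_\bn|$, the choices $Ru=(-v,\sigma)$, $Ru=(v,-\sigma)$ and $R=0$ give Dirichlet, Neumann and impedance conditions.
\end{remark}

\section{Mesh and notation}\label{s:Mesh}

We partition $\Omega$ into polytopes $K$ of diameter $h_K$, on each of which $M$ is constant.
Each $K$ is star-shaped with respect to a ball of radius $c_0h_K$.
We fix $p\ge1$ and a time step $\tau$, and set
\[
h:=\min_Kh_K,\qquad \lambda:=\tau/h,\qquad t^n:=n\tau,\qquad I_n:=(t^n,t^{n+1}).
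\]
Every interior face carries a dissipation matrix, and on $\partial K$ we form $S^\pm$ with the outward normal of $K$.
In \S\ref{s:Analysis}, constants depend only on $d,m,p,c_0$ and on bounds for $M,M^{-1},A_j,S$.

Let $V_h$ be the space of piecewise polynomials of total degree at most $p$ with values in $\mathbb R^m$.
We write $(u,v):=\int_\Omega Mu\cdot v$, with norm $\|\cdot\|$, and $P$ for the orthogonal projection onto $V_h$.
The operator
\[
N:=-M^{-1}\sum_jA_j\partial_j
\]
acts element by element.
It lowers the degree, so $N^{p+1}=0$ on $V_h$.
Hence, for $v\in V_h$, the function $\ee^{tN}v=\sum_{k=0}^p t^kN^kv/k!$ is a space--time polynomial that solves the differential equation in each element.
These are the \emph{Trefftz polynomials} of \cite[\S6.1.1]{MP18}.

The standard inverse, trace and Bramble--Hilbert estimates on star-shaped domains (see \cite[\S6.1.2]{MP18} for the last two) give, for $v\in V_h$ and $u\in H^{p+1}(K)^m$,
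\begin{gather}
h_K\|Nv\|_{L^2(K)}+h_K^{1/2}\|v\|_{L^2(\partial K)}\le C\|v\|_{L^2(K)},\label{eq:inv}\\
h_K|u-Pu|_{H^1(K)}+h_K^{1/2}\|u-Pu\|_{L^2(\partial K)}\le Ch_K^{p+1}|u|_{H^{p+1}(K)}.\label{eq:BH}
\end{gather}

On $\partial K$, let $v\ext$ be the trace of $v$ from the neighbouring element, or $Rv$ on $\partial\Omega$, and let $\jmp v:=v\ext-v$.
We define
\[
\langle u,v\rangle_\pm:=\sum_K\int_{\partial K}S^\pm u\cdot v,\qquad
\langle u,v\rangle_\partial:=\langle u,v\rangle_+-\langle u\ext,v\ext\rangle_- .
\]
On an interior face, $S^+$ from one side equals $S^-$ from the other.
So only $\partial\Omega$ contributes to $\langle\cdot,\cdot\rangle_\partial$, and this form is positive semidefinite.
We denote the corresponding seminorms by $|\cdot|_\pm$ and $|\cdot|_\partial$, and set
\[
|v|_*^2:=|v|_\partial^2+|\jmp v|_-^2 .
\]
Integration by parts gives, for piecewise $H^1$ functions,
\begin{equation}\label{eq:ibp}
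(Nu,v)+(u,Nv)=\langle u,v\rangle_--\langle u,v\rangle_+ .
\end{equation}
Taking $u=v$ and expanding $|v\ext|_-^2=|v+\jmp v|_-^2$, we obtain the skeleton energy identity
\begin{equation}\label{eq:energy}
2(Nv,v)=-|v|_*^2-2\langle\jmp v,v\rangle_- .
\end{equation}

\section{The ADER-DG method}\label{s:Method}

Given $u_h^n\in V_h$, the predictor is the Trefftz polynomial $q(t):=\ee^{(t-t^n)N}u_h^n$.
The corrector is the DG formulation with numerical flux $S^+q-S^-q\ext$, integrated over $I_n$:
\begin{equation}\label{eq:ADER}
(u_h^{n+1}-u_h^n,v)=-\int_{I_n}\Big((q,Nv)+\langle q,v\rangle_+-\langle q\ext,v\rangle_-\Big)\di t
\qquad\forall v\in V_h .
\end{equation}
Define $J:V_h\to V_h$ by $(Ju,v):=\langle\jmp u,v\rangle_-$.
By \eqref{eq:ibp}, the scheme reads
\begin{equation}\label{eq:G}
u_h^{n+1}=G_hu_h^n,\qquad G_h:=\ee^{\tau N}+J\int_0^\tau\ee^{tN}\di t .
\end{equation}

\begin{remark}
The formula for $q$ is the Cauchy--Kovalevskaya predictor of \cite{DM06}.
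The local space--time Galerkin predictor of \cite{DBTM08} returns the same function, because $q$ lies in its trial space and solves the local problem exactly.
\end{remark}

\section{A priori error analysis}\label{s:Analysis}

We first estimate the change of energy in one step (\S\ref{s:OneStep}).
We then bound the indefinite term over a window of steps (\S\ref{s:Window}) and combine the two estimates (\S\ref{s:Conv}).

\subsection{Definitions and assumptions}

Let $u$ belong to $L^2(0,T;H^{p+1}(K)^m)$ for every $K$, solve \eqref{eq:IBVP} in each element, and satisfy $S^-\jmp u=0$.
The last condition contains the boundary condition.
On interior faces it holds if $u$ has no jump, or if $S=|A_\bn|$ and $A_\bn u$ has no jump.
The choice $u=0$ is allowed and will give stability.
We assume $\lambda\le1$, so that $\|\ee^{tN}\|\le C$ on $V_h$ for $0\le t\le\tau$.

For $t\in I_n$ we define
\[
\zeta^n:=u_h^n-Pu(t^n),\qquad \zeta(t):=\ee^{(t-t^n)N}\zeta^n,\qquad
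\eta(t):=u(t)-\ee^{(t-t^n)N}Pu(t^n),
\]
so that $q-u=\zeta-\eta$.
We also set
\[
H_n:=\sum_Kh_K^{2p+1}\int_{I_n}|u|^2_{H^{p+1}(K)}\di t,\qquad
Z_n:=H_n+\int_{I_n}|\zeta|_*^2\di t .
\]

\begin{lemma}\label{lem:approx}
We have $\sup_{I_n}\|P\eta\|^2\le C\lambda H_n$ and $\int_{I_n}|\eta|_+^2\di t\le CH_n$.
\end{lemma}
\begin{proof}
The function $P\eta$ vanishes at $t^n$ and satisfies $\partial_tP\eta-NP\eta=PN(u-Pu)$.
Duhamel's formula and \eqref{eq:BH} give
\[
\|P\eta(t)\|_{L^2(K)}^2\le C\tau h_K^{2p}\int_{I_n}|u|^2_{H^{p+1}(K)}\di t .
\]
This implies the first bound.
The second follows from $\eta=(u-Pu)+P\eta$, \eqref{eq:inv} and \eqref{eq:BH}.
\end{proof}

\subsection{The energy estimate for one step}\label{s:OneStep}

\begin{lemma}\label{lem:step}
Let $r^n:=\zeta^{n+1}-\ee^{\tau N}\zeta^n$.
If $\lambda$ is small enough, then
\begin{gather}
\|r^n\|\le C(\lambda Z_n)^{1/2},\label{eq:r}\\
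\|\zeta^{n+1}\|^2-\|\zeta^n\|^2+\tfrac12Z_n\le CH_n+C(\lambda Z_n)^{1/2}\,\tau\|N\zeta^n\| .\label{eq:step}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:ibp} and $S^-\jmp u=0$, identity \eqref{eq:ADER} holds with $u(t^{n+1}),u(t^n),u$ in place of $u_h^{n+1},u_h^n,q$.
We subtract the two identities and apply \eqref{eq:ibp} to $\zeta$.
For all $v\in V_h$ this gives
\begin{equation}\label{eq:error}
(r^n,v)=\int_{I_n}\big(f_t(v)+(P\eta,Nv)\big)\di t,\qquad
f_t(v):=\langle\jmp\zeta-\eta\ext,v\rangle_-+\langle\eta,v\rangle_+ .
\end{equation}
Since $|\eta\ext|_-\le|\eta|_+$, estimate \eqref{eq:inv} and Lemma~\ref{lem:approx} show that
\begin{equation}\label{eq:f}
\int_{I_n}|f_t(v(t))|\di t\le C(\lambda Z_n)^{1/2}\sup_{I_n}\|v(t)\|,\qquad
\int_{I_n}|(P\eta,Nv)|\di t\le C(\lambda H_n)^{1/2}\tau\|Nv\| .
\end{equation}
The choice $v=r^n$ yields \eqref{eq:r}.

Now let $\zeta_1:=\ee^{\tau N}\zeta^n$, so that $\|\zeta^{n+1}\|^2=\|\zeta_1\|^2+2(r^n,\zeta_1)+\|r^n\|^2$.
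As $\zeta$ is a Trefftz polynomial, \eqref{eq:energy} gives
\[
\|\zeta_1\|^2-\|\zeta^n\|^2=-\int_{I_n}\big(|\zeta|_*^2+2\langle\jmp\zeta,\zeta\rangle_-\big)\di t .
\]
In \eqref{eq:error} with $v=\zeta_1$ we split $f_t(\zeta_1)=f_t(\zeta(t))+f_t(\zeta_1-\zeta(t))$.
The first part is
\[
f_t(\zeta)=\langle\jmp\zeta,\zeta\rangle_-+\langle\eta,\zeta\rangle_\partial+\langle\eta\ext,\jmp\zeta\rangle_-
\le\langle\jmp\zeta,\zeta\rangle_-+|\eta|_+|\zeta|_* .
\]
The remaining terms are bounded by \eqref{eq:f}, since $\|\zeta_1-\zeta(t)\|+\tau\|N\zeta_1\|\le C\tau\|N\zeta^n\|$.
Altogether,
\[
\|\zeta^{n+1}\|^2-\|\zeta^n\|^2\le H_n-Z_n+C(H_nZ_n)^{1/2}+C\lambda Z_n+C(\lambda Z_n)^{1/2}\tau\|N\zeta^n\| .
\]
Young's inequality gives \eqref{eq:step} for small $\lambda$.
\end{proof}

Bounding the last term of \eqref{eq:step} by \eqref{eq:inv} would give stability for $\tau\le Ch^{3/2}$.
The next lemma does better.

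\subsection{Trefftz polynomials over many steps}\label{s:Window}

\begin{lemma}\label{lem:window}
Let $l\ge p$ be an integer with $\vartheta:=l\lambda\ge1$.
Let $\zeta^0,\dots,\zeta^l\in V_h$ satisfy $\zeta^{k+1}=\ee^{\tau N}\zeta^k+r^k$.
Then, for $0\le k\le l$,
\[
\tau\|N\zeta^k\|\le C\lambda\vartheta^{-1}\max_{0\le i\le l}\|\zeta^i\|+C\lambda\vartheta^{p-1}\sum_{i<l}\|r^i\| .
\]
\end{lemma}
\begin{proof}
We write $\zeta^k=y(k\tau)+z^k$, with $y(t):=\ee^{tN}\zeta^0$ and $z^k:=\sum_{i<k}\ee^{(k-1-i)\tau N}r^i$.
Since $N^{p+1}=0$ and $\|N\|\le C/h$, for $0\le t\le l\tau=\vartheta h$ we have
\[
\|\ee^{tN}\|\le C\vartheta^p,\qquad \tau\|N\ee^{tN}\|\le C\lambda\vartheta^{p-1}.
\]
Thus $\|z^k\|\le C\vartheta^p\sum_i\|r^i\|$ and $\tau\|Nz^k\|\le C\lambda\vartheta^{p-1}\sum_i\|r^i\|$.

The function $y$ is a polynomial of degree at most $p$ in $t$, and $Ny=y'$.
We differentiate its Lagrange formula at the nodes $i\lfloor l/p\rfloor\tau$, $0\le i\le p$, whose spacing is at least $l\tau/(2p)$.
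For $0\le t\le l\tau$ we obtain
\[
\tau\|Ny(t)\|\le\frac Cl\max_{0\le i\le l}\|y(i\tau)\|\le\frac{C\lambda}\vartheta\max_{0\le i\le l}\big(\|\zeta^i\|+\|z^i\|\big).
\]
Adding the bounds for $Ny$ and $Nz^k$ proves the claim.
\end{proof}

\subsection{Stability and convergence}\label{s:Conv}

\begin{theorem}\label{th:main}
There are $\lambda_0,C>0$ such that, for $\lambda\le\lambda_0$, every $u_h^0\in V_h$ and $t^n\le T$,
\begin{equation}\label{eq:main}
\|u_h^n-Pu(t^n)\|^2\le4\exp\big(Cn\lambda^{3+2/p}\big)\Big(\|u_h^0-Pu_0\|^2+C\sum_{k<n}H_k\Big).
\end{equation}
In particular, $\|G_h^n\|\le2\exp(Cn\lambda^{3+2/p})$ for all $n$.
If in addition $\tau\le C_*h^{1+p/(2p+2)}$ and $u_h^0=Pu_0$, then
\[
\|u(t^n)-u_h^n\|\le\|u(t^n)-Pu(t^n)\|+C'\Big(\sum_Kh_K^{2p+1}\int_0^T|u|^2_{H^{p+1}(K)}\di t\Big)^{1/2},
\]
where $C'$ depends also on $C_*$ and $T$.
\end{theorem}
\begin{proof}
Fix $n$.
For $k\ge n$ we continue the sequence by $\zeta^{k+1}=G_h\zeta^k$, so that Lemma~\ref{lem:step} holds with $H_k=0$.

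Consider a window of $l$ steps as in Lemma~\ref{lem:window}, numbered from $0$.
Set $Z:=\sum_{k<l}Z_k$, $H:=\sum_{k<l}H_k$ and $U:=\max_{k\le l}\|\zeta^k\|$.
The Cauchy--Schwarz inequality gives $\sum_{k<l}(\lambda Z_k)^{1/2}\le(\vartheta Z)^{1/2}$.
By \eqref{eq:r} and Lemma~\ref{lem:window}, the last terms of \eqref{eq:step} therefore add up to at most
\begin{equation}\label{eq:sum}
C_1\big(\lambda\vartheta^{-1/2}UZ^{1/2}+\lambda\vartheta^pZ\big).
\end{equation}
We take the largest $l$ such that $C_1\lambda\vartheta^p\le1/8$.
For small $\lambda_0$ we then have $l\ge p$ and $\vartheta\ge c\lambda^{-1/p}\ge1$.
Moreover, \eqref{eq:sum} is at most $Z/4+\omega U^2$, where $\omega:=2C_1^2\lambda^2/\vartheta\le1/4$.

Summing \eqref{eq:step}, we get for every $j\le l$
\[
\|\zeta^j\|^2+\frac12\sum_{k<j}Z_k\le X+\frac Z4+\omega U^2,\qquad X:=\|\zeta^0\|^2+CH .
\]
For $j=l$ this says $\|\zeta^l\|^2+Z/4\le X+\omega U^2$.
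Inserting this bound on $Z$ into the inequality for general $j$ gives $U^2\le2X+2\omega U^2$.
Hence
\[
U^2\le4X,\qquad \|\zeta^l\|^2\le(1+4\omega)X .
\]
We apply the second bound to the $\lfloor n/l\rfloor$ complete windows before step $n$, and the first bound to the next window.
Since $\omega/l=2C_1^2\lambda^3\vartheta^{-2}\le C\lambda^{3+2/p}$, this proves \eqref{eq:main}.

The bound on $G_h^n$ is the case $u=0$.
The error estimate follows from $n\lambda^{3+2/p}=t^n\lambda^{2+2/p}/h\le C_*^{2+2/p}T$.
\end{proof}

\begin{remark}
At a fixed small Courant number, \eqref{eq:main} excludes significant growth for about $\lambda^{-3-2/p}$ steps.
The instabilities found below are therefore slow, which is consistent with the practical success of the method.
\end{remark}

\section{Instability under the CFL condition}\label{s:Instability}

In this section $\Omega$ is the torus, $M=I$ and $A_j=b_jI$ with $b\in\mathbb R^d$.
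The mesh is periodic, and $h$ now denotes its period, with $1/h\in\mathbb N$; this changes $h$ and $\lambda$ by a fixed factor.
We use complex-valued functions and Hermitian forms, and $\spr$ denotes the spectral radius.

\subsection{The low-frequency eigenvalue}

For $\theta\in2\pi h\mathbb Z^d$, the scheme preserves the Bloch functions
\[
v(x+he_j)=\ee^{\ri\theta_j}\Phi v(x),\qquad j=1,\dots,d .
\]
Here $m=1$ and $\Phi=1$, except in \S\ref{s:Odd}, where $\Phi$ is a unitary matrix.
We rescale the period to one and identify a Bloch function with its restriction to $(0,1)^d$.
Then $N$ and $J=J(\theta)$ act on a fixed finite-dimensional space $\mathcal P$, and are defined for every $\theta\in\mathbb R^d$.
By \eqref{eq:G}, $G_h$ acts on $\mathcal P$ as
\[
G(\theta)=I+\lambda L(\theta)B(\lambda N)^{-1},\qquad L(\theta):=N+J(\theta),\qquad B(z):=\frac z{\ee^z-1}.
\]
So $1+\lambda\mu$ is an eigenvalue of $G(\theta)$ whenever $L(\theta)w=\mu B(\lambda N)w$ for some $w\ne0$.
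By \eqref{eq:energy},
\begin{equation}\label{eq:diss}
\re(L(\theta)w,w)=-\tfrac12|\jmp w|_-^2 .
\end{equation}

We fix a unit vector $e$ with $\Phi e=e$ (so $e=1$ in the scalar case), and set
\[
E(x):=\ee^{\ri\theta\cdot x}e,\qquad s:=-\ri b\cdot\theta .
\]
The plane wave $E$ has no jumps and satisfies $NE=sE$.
Hence \eqref{eq:ibp} gives
\begin{equation}\label{eq:dual}
(Nw,E)+\langle\jmp w,E\rangle_-=s(w,E)\qquad\forall w\in\mathcal P .
\end{equation}

\begin{assum}\label{as:kernel}
The kernel of $L(0)$ is spanned by the constant $e$.
\end{assum}

The $O$-terms below refer to $\theta\to0$ and are uniform for bounded $\lambda\ge0$.

\begin{lemma}\label{lem:bloch}
Under Assumption~\ref{as:kernel}, there are real-analytic functions $w(\theta,\lambda)$ and $\mu(\theta,\lambda)$, defined near $\{0\}\times[0,\infty)$ and equal to $e$ and $0$ at $\theta=0$, such that
\begin{equation}\label{eq:eig}
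L(\theta)w=\mu B(\lambda N)w,\qquad(w,E)=1 .
\end{equation}
The functions $Jw$ and $\rho:=\lambda^{-1}\big((B(\lambda N)-B(\lambda s))w,E\big)$ are $O(|\theta|^{p+1})$, and
\begin{gather}
(s-N)w=Jw+O\big(\lambda|s||\theta|^{p+1}+|\theta|^{2p+2}\big),\label{eq:sN}\\
F:=\lambda^{-1}\log|1+\lambda\mu|=-\lambda\chi\,(b\cdot\theta)\im\rho+O(|\theta|^{2p+2}),\label{eq:F}
\end{gather}
where $\chi:=\ee^{-\lambda s}B(\lambda s)^{-2}=1+O(|\theta|^2)$ is real.
Both $\rho$ and $F$ are analytic up to $\lambda=0$, where $\rho=\frac12((s-N)w,E)$ and $F=\re\mu$.
\end{lemma}
\begin{proof}
At $\theta=0$, $w=e$, $\mu=0$, the linearisation of \eqref{eq:eig} is
\begin{equation}\label{eq:lin}
(\dot w,\dot\mu)\mapsto\big(L(0)\dot w-\dot\mu e,\ (\dot w,e)\big).
\end{equation}
It is invertible, because $(L(0)\dot w,e)=0$ by \eqref{eq:dual} and the kernel of $L(0)$ is spanned by $e$.
The implicit function theorem gives $w$ and $\mu$.

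The function $E-PE$ and its derivatives in $x$ are $O(|\theta|^{p+1})$, hence so are $(N-s)PE$ and $\jmp{PE}$.
The operator $B(\lambda N)-B(\lambda s)$ is $\lambda(N-s)$ times a bounded operator that commutes with $N$.
Thus the pair $(PE,s/B(\lambda s))$ solves \eqref{eq:eig} up to $O(|\theta|^{p+1})$, and so $w=PE+O(|\theta|^{p+1})$.
It follows that $\jmp w$, $Jw$, $(N-s)w$ and $\rho$ are $O(|\theta|^{p+1})$.

Testing \eqref{eq:eig} with $PE$ and using \eqref{eq:dual}, we find
\[
\mu\big(B(\lambda s)+\lambda\rho\big)=s+\langle\jmp w,PE-E\rangle_-=s+O(|\theta|^{2p+2}).
\]
In particular $\mu=O(|s|+|\theta|^{2p+2})$, and \eqref{eq:sN} follows from \eqref{eq:eig}.
Solving for $\mu$ and using $1+\lambda s/B(\lambda s)=\ee^{\lambda s}$, we obtain
\[
1+\lambda\mu=\ee^{\lambda s}\big(1-\lambda^2\chi s\rho+\lambda\,O(|\theta|^{2p+2})\big).
\]
Here $\chi=\big(\sinh(\lambda s/2)/(\lambda s/2)\big)^2$ is real because $s$ is imaginary.
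This gives \eqref{eq:F}.
\end{proof}

At $\lambda=0$, \eqref{eq:F} reflects the known fact that semi-discrete DG damps long waves only at order $2p+2$ \cite{Ain04}.
The loss of superconvergence caused by a local predictor was observed in \cite{GQQ15}.
We now show that the resulting lower-order term can have the wrong sign.

\begin{lemma}\label{lem:crit}
Let Assumption~\ref{as:kernel} hold, let $r\le2p$, and set $\nu:=(2p+1-r)/(2p+2)$.
Suppose that $\im\rho=\Psi(\theta,\lambda)+O(|\theta|^{r+1})$, where $\Psi$ is a homogeneous polynomial of degree $r$ in $\theta$.
\begin{enumerate}
\item[(i)] Let $\lambda>0$. If $(b\cdot\xi)\Psi(\xi,\lambda)<0$ for some $\xi$, then $\liminf_{h\to0}\spr G_h>1$.
\item[(ii)] If $(b\cdot\xi)\Psi(\xi,0)<0$ for some $\xi$, then there are $c,h_0,\lambda_1>0$ such that
\begin{equation}\label{eq:lower}
\spr G_h\ge\exp\big(c\lambda^{1+1/\nu}\big)\qquad\text{for }h\le h_0,\quad h^\nu\le\lambda\le\lambda_1 .
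\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The sign condition persists for $\xi$ in a small closed ball $\mathcal B$ and, in case (ii), for $\lambda\le\lambda_1$.
By \eqref{eq:F},
\[
F(\varepsilon\xi,\lambda)\ge c_1\lambda\varepsilon^{r+1}-C\varepsilon^{2p+2}
\qquad\text{for }\xi\in\mathcal B\text{ and small }\varepsilon>0 .
\]
With $\varepsilon:=c_2\lambda^{1/(2p+1-r)}$ and $c_2$ small, we get $F\ge c\lambda^{1/\nu}$ on $\varepsilon\mathcal B$.
For small $h$ this ball contains a point of $2\pi h\mathbb Z^d$, since $\varepsilon$ is fixed in case (i) and $\varepsilon\ge c_2h^{1/(2p+2)}$ in case (ii).
\end{proof}

In \S\ref{s:1D} and \S\ref{s:2D} the equation is scalar and the flux is upwind.
Complex conjugation then gives $\rho(-\theta,\lambda)=\overline{\rho(\theta,\lambda)}$, so $\im\rho$ is odd in $\theta$.
We may therefore take
\begin{equation}\label{eq:rnu}
r:=\text{the odd number in }\{p+1,p+2\},\qquad \nu=\frac{\lfloor p/2\rfloor}{p+1},
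\end{equation}
and $r\le2p$ holds for $p\ge2$.

\subsection{One space dimension}\label{s:1D}

Let $d=1$ and $b=1$, on a uniform mesh.
By \eqref{eq:diss}, an eigenvector of $L(\theta)$ with imaginary eigenvalue has no jumps.
It is then an eigenvector of the nilpotent operator $N$, hence a constant, and $\theta\in2\pi\mathbb Z$.
In particular, Assumption~\ref{as:kernel} holds.

Let $\ell_i(x):=P_i(1-2x)$ be the Legendre polynomials on $(0,1)$.
The polynomial $k:=\sum_{i=0}^p(2i+1)\ell_i$ satisfies $\int_0^1kv=v(0)$ for all $v$ of degree at most $p$.
Thus
\[
Jw=\gamma k,\qquad\gamma:=\ee^{-\ri\theta}w(1)-w(0).
\]
From $N=-\partial_x$ and $\ell_i=(-1)^i\binom{2i}i\big(x^i-\frac i2x^{i-1}+\cdots\big)$ we compute
\[
N^pk=a,\qquad N^{p-1}k=a(x_*-x),\qquad\text{where}\quad a:=\frac{(2p+1)!}{p!},\quad x_*:=\frac{p+1}{2p+1}.
\]

Take $\lambda=0$.
We apply $\sum_{i=0}^ps^{p-i}N^i$ to \eqref{eq:sN}, which turns the left-hand side into $s^{p+1}w$, and we test with $E$.
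Since $\overline E=\ee^{sx}$, the result is $s^{p+1}=a\gamma\,(1+x_*s+O(\theta^2))+O(\theta^{2p+2})$.
Therefore
\begin{equation}\label{eq:gamma}
\gamma(\theta)=\frac{s^{p+1}}a\big(1-x_*s+O(\theta^2)\big),\qquad s=-\ri\theta,\quad\lambda=0 .
\end{equation}

\begin{theorem}\label{th:1D}
Let $p\ge2$, and consider the upwind scheme for $\partial_tu+\partial_xu=0$ on uniform meshes.
\begin{enumerate}
\item[(i)] If $p\equiv0,1\pmod4$, then \eqref{eq:lower} holds with $\nu=\lfloor p/2\rfloor/(p+1)$.
\item[(ii)] If $p\equiv2,3\pmod4$, there are $C,\lambda_1>0$ such that $\|G_h^n\|\le C$ for all $n$, $h$ and $\lambda\le\lambda_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
At $\lambda=0$ we have $\rho=\frac12\gamma\,(k,E)+O(\theta^{2p+2})=\frac12\gamma+O(\theta^{2p+2})$.
By \eqref{eq:gamma},
\[
-\theta\,\Psi(\theta,0)=(-1)^{\lfloor p/2\rfloor}\kappa\,\theta^{r+1},
\]
with $\kappa=1/(2a)$ for even $p$ and $\kappa=x_*/(2a)$ for odd $p$.
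Since $r+1$ is even, (i) follows from Lemma~\ref{lem:crit}.

In case (ii), the remainder in \eqref{eq:F} is analytic, so it equals $F(\theta,0)+O(\lambda\theta^{2p+2})$.
By \eqref{eq:diss} we have $F(\theta,0)\le0$.
Hence
\[
F\le-\lambda\theta^{r+1}\big(\kappa+O(\lambda+|\theta|)\big)\le0
\]
for small $\theta$ and $\lambda$.
For these values, $\mu$ is a simple eigenvalue of $L(\theta)B(\lambda N)^{-1}$ with a bounded spectral projection, and $|1+\lambda\mu|\le1$.

For small $\lambda$ and all $\theta\in[-\pi,\pi]$, continuity and compactness place the rest of the spectrum inside a fixed contour in $\{\re z<0\}$ on which the resolvent is bounded.
(We use one contour for $\theta$ near $0$ and another for the remaining $\theta$.)
On these contours $|1+\lambda z|\le1$ for small $\lambda$.
Cauchy's formula then bounds $G(\theta)^n$ uniformly, and Parseval's identity concludes the proof.
\end{proof}

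\begin{remark}\label{rem:p4}
For $p=4$ the scheme is unstable for \emph{every} $\lambda>0$.
Let $\beta(z):=(B(z)-1)/z=-\frac12+\frac z{12}-\frac{z^3}{720}+O(z^5)$.
For any $\lambda$, \eqref{eq:sN} gives $\gamma=s^5/a+O(\theta^6)$ as above, and $\rho=-\gamma\int_0^1\beta(\lambda N)k+O(\theta^6)$.
Since $\int_0^1Nk=20$ and $\int_0^1N^3k=840$, we obtain
\[
\log|1+\lambda\mu|=\frac{\lambda^2}{15120}\Big(\frac12-\frac{5\lambda}3+\frac{7\lambda^3}6\Big)\theta^6+O(\theta^8).
\]
This is positive for $\lambda\le0.3$ and small $\theta\ne0$.
For $\lambda\ge0.3$, the mean over $\theta$ of the trace of the $5\times5$ matrix $G(\theta)$ is $5-\int_0^\lambda k(-t)\di t\le5-25\lambda-150\lambda^2\le-16$, so $\spr G_h>3$.
\end{remark}

\begin{remark}
Consider any system \eqref{eq:IBVP} with $M=I$ and $A_1\ne0$, with the upwind flux on a Cartesian mesh.
Data that depend only on $x_1$ keep this property, and their characteristic variables follow the one-dimensional scheme.
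So Theorem~\ref{th:1D}(i) and Remark~\ref{rem:p4} also apply to acoustics, elasticity and Maxwell's equations.
\end{remark}

\subsection{Two space dimensions}\label{s:2D}

Let $d=2$, with coordinates $(x,y)$, and let $b=(1,\delta)$ with $\delta>0$.
The unit cell is either a single square, or is cut along $x+y=1$ into two triangles.

The mechanism is the following.
By \eqref{eq:F}, the growth rate contains the factor $b\cdot\theta$, which changes sign across a line.
Stability would force $\Psi$ to vanish on that line, and we show that it does not.

\begin{theorem}\label{th:2D}
Let $p\ge2$, and consider the upwind scheme for $\partial_tu+\partial_xu+\delta\partial_yu=0$ on either family of meshes.
For all $\delta>0$ outside a finite set, the following hold.
\begin{enumerate}
\item[(i)] For every fixed $\lambda>0$, with at most $p-1$ exceptions, $\liminf_{h\to0}\spr G_h>1$.
\item[(ii)] The bound \eqref{eq:lower} holds with $\nu=\lfloor p/2\rfloor/(p+1)$.
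\end{enumerate}
\end{theorem}
\begin{proof}
If $L(0)w=0$, then $w$ has no jumps by \eqref{eq:diss}, and so $Nw=0$.
Thus $w$ is a single polynomial in $y-\delta x$ on the cell.
It takes equal values on the bottom and top edges, so it is constant, and Assumption~\ref{as:kernel} holds.

From now on we take $\theta=\varepsilon(-\delta,1)$, so that $s=0$.
Let $\psi(\delta,\lambda):=\Psi((-\delta,1),\lambda)$ be the coefficient of $\varepsilon^r$ in $\im\rho$, with $r$ as in \eqref{eq:rnu}.
If $\psi(\delta,\lambda)\ne0$, then $(b\cdot\xi)\Psi(\xi,\lambda)$ takes both signs near $\xi=(-\delta,1)$, and Lemma~\ref{lem:crit} applies.

\emph{Step 1: dependence on $\lambda$ and $\delta$.}
By \eqref{eq:sN}, $L(\theta)w=O(\varepsilon^{2p+2})$.
As \eqref{eq:lin} is invertible, it follows that $w(\theta,\lambda)=w(\theta,0)+O(\varepsilon^{2p+2})$.
Also $\rho=\lambda^{-1}((B(\lambda N)-I)w,E)$ and $N^{p+1}=0$.
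Hence $\psi(\delta,\cdot)$ is a polynomial of degree at most $p-1$.

The Taylor coefficients of $w(\theta,0)$ in $\varepsilon$ are computed recursively by inverting \eqref{eq:lin}, whose entries are affine in $\delta$.
So $\psi(\cdot,0)$ is a rational function.
It therefore suffices to prove that $\psi(\delta,0)\ne0$ for small $\delta>0$.
We set $\lambda=0$ for the rest of the proof.

\emph{Step 2: reduction to the horizontal faces.}
Each element has one non-horizontal inflow edge, which we call its left edge.
A polynomial of degree $p$ that is orthogonal on the element to all lower degrees can have any prescribed trace of degree at most $p$ on this edge, and is determined by it.
Indeed, on the square and on the lower triangle such polynomials have the bases
\[
\varphi_j=\ell_{p-j}(x)\ell_j(y)
\qquad\text{and}\qquad
\varphi_j=(1-x)^jP^{(0,2j+1)}_{p-j}(1-2x)\,\ell_j\Big(\frac y{1-x}\Big),
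\]
$0\le j\le p$, respectively \cite{Dub91}, and $\varphi_j(0,y)=\ell_j(y)$.
The upper triangle is an affine image of the lower one.

So there is a unique $z\in\mathcal P$ that vanishes on the left edge of each element and has the same moments as $E$ up to degree $p-1$.
(On triangles this is a projection of the type used in \cite{CDG08}.)
Since $Nw$ has degree at most $p-1$,
\[
2\rho=-(Nw,E)=-(Nw,z)=(Jw,z)+O(\varepsilon^{2p+2}).
\]
Only the bottom edge contributes to $(Jw,z)$, so
\begin{equation}\label{eq:W}
2\rho=\delta\,W(\varepsilon,\delta)+O(\varepsilon^{2p+2}),\qquad
W:=\int_0^1\big(\ee^{-\ri\varepsilon}w(x,1)-w(x,0)\big)\overline{z(x,0)}\di x .
\end{equation}
Thus $2\psi(\delta,0)/\delta$ is the coefficient of $\varepsilon^r$ in $\im W(\varepsilon,\delta)$.

\emph{Step 3: the limit $\delta\to0$.}
We have $L(\theta)=L_1(\theta_1)+\delta L_2(\theta_2)$, where $L_j$ is the operator for the velocity $e_j$.
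Moreover,
\[
L_1(\theta_1)=L_1(0)+(\ee^{-\ri\theta_1}-1)Q,\qquad (Qu,v):=\int_0^1u(1,y)\overline{v(0,y)}\di y .
\]
Let $\mathcal Y\subset\mathcal P$ consist of the polynomials in $y$ alone.
By \eqref{eq:diss}, $\mathcal Y$ is the kernel of $L_1(0)$ and of its adjoint, so $L_1(0)$ maps $\mathcal Y^\perp$ bijectively onto itself.
The compression of $Q$ to $\mathcal Y$ is the identity.
The compression of $L_2(\varepsilon)$ is the one-dimensional operator of \S\ref{s:1D}.

We write $w=w_0+\delta w_1$ and $\mu=\delta\tilde\mu$, with $w_0\in\mathcal Y$ and $w_1\in\mathcal Y^\perp$.
Then \eqref{eq:eig} becomes
\[
L_1(0)w_1+\Big(\frac{\ee^{\ri\delta\varepsilon}-1}\delta\,Q+L_2(\varepsilon)-\tilde\mu\Big)(w_0+\delta w_1)=0,
\qquad(w_0+\delta w_1,E)=1 .
\]
This system is analytic near $\varepsilon=\delta=0$, where it has the solution $(w_0,w_1,\tilde\mu)=(1,0,0)$.
Its linearisation there is block triangular.
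The diagonal blocks are the one-dimensional map \eqref{eq:lin} and the restriction of $L_1(0)$ to $\mathcal Y^\perp$, and both are invertible.
Hence $w$, and with it $W$, extends analytically to a neighbourhood of $\varepsilon=\delta=0$.

At $\delta=0$, projection onto $\mathcal Y$ shows that $w=w_0$ is the normalised one-dimensional eigenvector, with eigenvalue $\tilde\mu-\ri\varepsilon$.
Consequently,
\[
W(\varepsilon,0)=\gamma(\varepsilon)\int_0^1\overline{z(x,0)}\di x,
\]
with $\gamma$ as in \eqref{eq:gamma}.

\emph{Step 4: evaluation.}
At $\delta=0$ we have $E=(1+\frac{\ri\varepsilon}2)\ell_0(y)-\frac{\ri\varepsilon}2\ell_1(y)+O(\varepsilon^2)$.
On the element that contains the bottom edge, it follows that
\[
z=\big(1+\tfrac{\ri\varepsilon}2\big)(\ell_0-\varphi_0)-\tfrac{\ri\varepsilon}2(\ell_1-\varphi_1)+O(\varepsilon^2).
\]
On the square, $\int_0^1\varphi_j(x,0)\di x=0$ for $j=0,1$, because $p\ge2$.
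On the triangle, Rodrigues' formula and $i:=p-j$ integrations by parts give
\[
\int_0^1\varphi_j(x,0)\di x
=\frac1{i!}\int_0^1t^{-j-1}\frac{\mathrm d^i}{\mathrm dt^i}\big(t^{i+2j+1}(t-1)^i\big)\di t
=\frac{(-1)^{p-j}}{p+1}.
\]
Set $\sigma:=-\ri\varepsilon$, and let $\omega:=0$ on squares and $\omega:=(-1)^p/(p+1)$ on triangles.
Then $\int_0^1\overline{z(x,0)}\di x=1-\omega-\omega\sigma+O(\varepsilon^2)$, and by \eqref{eq:gamma}
\[
W(\varepsilon,0)=\frac{\sigma^{p+1}}a\Big(1-\omega-\big((1-\omega)x_*+\omega\big)\sigma+O(\varepsilon^2)\Big).
\]
For even $p$, the coefficient of $\varepsilon^r$ in $\im W(\varepsilon,0)$ is $\pm(1-\omega)/a\ne0$.
For odd $p$ it is $\pm((1-\omega)x_*+\omega)/a$, which is non-zero because $x_*>1/2$ and $-1/4\le\omega\le0$.
By continuity, $\psi(\delta,0)\ne0$ for small $\delta>0$.
\end{proof}

\begin{cor}
Let $\delta$ and $\lambda$ be as in Theorem~\ref{th:2D}(i), and let $T>0$.
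There is $u_0\in C^\infty(\Omega)$ such that, with $u_h^0=Pu_0$ and $n=\lfloor T/\tau\rfloor$, the norms $\|u_h^n\|$ are unbounded as $h\to0$.
\end{cor}
\begin{proof}
Every $v\in V_h$ is the projection of a smooth function $\tilde v$ with $\|\tilde v\|_{H^j}\le C_jh^{-j}\|v\|$ for all $j$.
Indeed, on each element we can take a suitable polynomial times a scaled, non-negative bump function.
So the norm of $G_h^nP:H^j\to L^2$ is at least $C_j^{-1}h^j(\spr G_h)^n$, which tends to infinity for every $j$.
The Banach--Steinhaus theorem in the Fr\'echet space $C^\infty(\Omega)$ gives $u_0$.
\end{proof}

\subsection{Optimality of the time-step restriction}\label{s:Odd}

For even $p$, the exponent $\nu=p/(2p+2)$ of Theorem~\ref{th:2D} already matches \eqref{eq:CFL}.
For odd $p$, the leading term of $\rho$ in the scalar examples is real and produces only dispersion.
We remove this cancellation with a dissipation matrix that rotates from face to face.

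Let $d=1$, $m=2$ and $A_1=I$, on a uniform mesh with $1/h\in4\mathbb N$.
At the node $jh$ we take
\[
S_j:=O^j\operatorname{diag}(1,3)\,O^{-j}\ge I,
\]
where $O$ is the rotation by $\pi/4$.

\begin{theorem}\label{th:odd}
For this scheme and every odd $p\ge1$, the bound \eqref{eq:lower} holds with $\nu=p/(2p+2)$.
\end{theorem}
\begin{proof}
In the orthonormal basis $e_\pm:=(1,\mp\ri)/\sqrt2$ we have
\[
S_0=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad S_j=\Phi^jS_0\Phi^{-j},\qquad\Phi:=\operatorname{diag}(1,-\ri).
\]
So the scheme preserves the Bloch functions associated with $\Phi$, and we take $e=e_+$.
By \eqref{eq:diss}, an element of the kernel of $L(0)$ has no jumps, and is therefore a constant fixed by $\Phi$.
Thus Assumption~\ref{as:kernel} holds.

Let $\lambda=0$, and let $g=(g_+,g_-):=w(0^-)-w(0^+)$, which is $O(\theta^{p+1})$.
Then
\[
Jw=\tfrac12k(x)(S_0+I)g-\tfrac12k(1-x)\,\ee^{\ri\theta}\Phi(S_0-I)g .
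\]
Since $\int_0^1k=1$, \eqref{eq:sN} gives $2\rho=(Jw,e_+)+O(\theta^{p+2})=g_++O(\theta^{p+2})$.

Next we apply $\sum_{i=0}^ps^{p-i}N^i$ to \eqref{eq:sN}.
As $p$ is odd, $N^p$ maps $k(1-x)$ to $-a$, and we obtain
\[
s^{p+1}e_+=\frac a2\big(S_0+I+\Phi(S_0-I)\big)g+O(\theta^{p+2})
=\frac a2\begin{pmatrix}4&-2\\-1+\ri&3-\ri\end{pmatrix}g+O(\theta^{p+2}).
\]
Hence $g_+=(8-\ri)s^{p+1}/(13a)+O(\theta^{p+2})$.
The number $s^{p+1}$ is real, so $\im\rho=-s^{p+1}/(26a)+O(\theta^{p+2})$.
Lemma~\ref{lem:crit}(ii) applies with $r=p+1$ and one of $\xi=\pm1$.
\end{proof}

\begin{cor}\label{cor:sharp}
For every $p\ge1$ there are a system with constant coefficients, admissible fluxes, a family of uniform meshes, and constants $c,C,h_0,\lambda_1>0$ such that
\[
\exp\big(cn\lambda^{3+2/p}\big)\le\|G_h^n\|\le2\exp\big(Cn\lambda^{3+2/p}\big)
\]
for all $n$, $h\le h_0$ and $h^{p/(2p+2)}\le\lambda\le\lambda_1$.
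For this scheme, with $\lambda\le\lambda_1$ and $T>0$ fixed, $\sup_{n\tau\le T}\|G_h^n\|$ stays bounded as $h\to0$ if and only if $\tau=O(h^{1+p/(2p+2)})$.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{th:main}.
The lower bound is Theorem~\ref{th:2D}(ii) for even $p$ and Theorem~\ref{th:odd} for odd $p$.
The last statement follows from $n\lambda^{3+2/p}=t^n\big(\lambda h^{-p/(2p+2)}\big)^{2+2/p}$.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that only the upwind flux is allowed.
For even $p$, \eqref{eq:CFL} is still optimal.
For odd $p\ge3$, our results place the optimal exponent between $1+\frac{p-1}{2p+2}$ and $1+\frac p{2p+2}$, and we do not determine it.
For $p=1$ we do not know whether the upwind scheme is stable under $\tau\le Ch$ on all meshes; Theorem~\ref{th:main} gives stability for $\tau\le Ch^{5/4}$.
\end{remark}

\end{document}
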